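\documentclass{amsart}

\usepackage{amssymb}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools}
\usepackage{stmaryrd}

\numberwithin{equation}{section}

\newtheorem{lemm}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thrm}[equation]{Theorem}

\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\val}{v}
\DeclareMathOperator{\dig}{s}
\DeclareMathOperator{\wt}{w}

\title{Stillman's bound and the $p$-weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an ideal generated by forms over a field of characteristic $p>0$, we bound the projective dimension in terms of the number of generators and of their $p$-weights, that is, the digit sums of their exponents in base $p$. The bound is independent of the degrees, of the number of variables and of $p$. Conversely, spaces of forms that are stable under linear substitutions admit a common bound only if their $p$-weights are bounded. We also prove Hartshorne's complete intersection conjecture for varieties whose dimension is large with respect to their codimension and to the $p$-weight of their equations.
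\end{abstract}

\maketitle

\section*{Introduction}

Ananyan and Hochster proved in \cite{AH} that the projective dimension of an ideal generated by $r$ forms of degree at most $d$ is bounded in terms of $r$ and $d$, whatever the number of variables. This answered a question of Stillman. They showed that such forms lie in a subalgebra generated by a regular sequence of bounded length. Other proofs were found by Erman, Sam and Snowden \cite{ESS} and by Draisma, Laso\'n and Leykin \cite{DLL}. All these bounds depend on $d$. Some hypothesis of this kind is needed, since by Burch \cite{Burch} and Kohn \cite{Kohn} three forms can generate an ideal of arbitrarily large projective dimension.

In characteristic $p>0$ there is a finer measure than the degree. Let $\dig_{p}(a)$ be the sum of the digits of $a\in\mathbb{N}$ in base $p$. The \textbf{$p$-weight} of a polynomial is:
\begin{equation*}
\wt\Big(\sum_{a\in\mathbb{N}^{n}}c_{a}X_{1}^{a_{1}}\cdots X_{n}^{a_{n}}\Big)\coloneqq\sup\left\{\dig_{p}(a_{1})+\cdots+\dig_{p}(a_{n})\mid c_{a}\neq0\right\}\text{.}
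\end{equation*}

It counts the factors of a monomial, each $X_{i}^{p^{j}}$ being a single factor. It never exceeds the degree, and it can be much smaller: a form $\sum c_{ijl}X_{i}X_{j}^{q}X_{l}^{q'}$ has $p$-weight at most $3$ for all powers $q$ and $q'$ of $p$. O.~Moreno and C.~Moreno used it in place of the degree in theorems of Chevalley--Warning type \cite{MM}. More recently, Cheng proved results on linear spaces and unirationality which support the principle that such forms behave like forms of low degree, and asked for precise versions of this principle \cite{Cheng}.

This raises the problem of deciding whether Stillman's bound is governed by the degree or by the $p$-weight. We have not seen it stated in this form, and to our knowledge no bound independent of the degrees was known. The existing proofs do not adapt directly. For instance, the induction in \cite{AH} writes a form as a short sum of products of forms of lower degree, and the equality $X^{q}=X\cdot X^{q-1}$ shows that this gives no control on the $p$-weights of the factors.

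In this paper, we solve this problem. We prove that there is an integer $N(r,\sigma)$ such that, in any characteristic $p>0$, any $r$ forms of $p$-weight at most $\sigma$ in a polynomial ring $S$ satisfy:
\begin{equation*}
\pd_{S}\left(S/(f_{1},\ldots,f_{r})\right)\leqslant N(r,\sigma)\text{.}
\end{equation*}

This follows from a small subalgebra theorem with the same uniformity. Moreover, the $p$-weight cannot be improved upon: a collection of spaces of forms, each stable under linear substitutions, admits a Stillman bound if and only if its $p$-weights are bounded.

Our second application concerns Hartshorne's conjecture, which predicts that a smooth subvariety of $\mathbb{P}^{n}$ of codimension $c<n/3$ is a complete intersection \cite{Hartshorne}. Erman, Sam and Snowden proved it in every characteristic when $n$ is large with respect to $c$ and to the degree of the variety \cite{ESSHartshorne}, extending results in characteristic zero \cite{BV,Hartshorne}. We prove it for $n\geqslant N(c,\sigma)$ when the variety is a component of a locus defined by forms of $p$-weight at most $\sigma$. There is no condition on its degree or on the number of equations. Our function $N$ is not explicit, and we do not reach the range $c<n/3$.

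The first section gathers properties of the $p$-weight and of families of forms with a small critical locus. The second section contains the proof of the small subalgebra theorem. From \cite{AH} we take the idea of placing partial derivatives in a small subalgebra whose prime ideals extend, and from \cite{ESS} the use of an ultrafilter. The new step is proposition \ref{recovery}, which recovers a form from its differences along finitely many directions, up to a $p$-th power. It is a geometric counterpart of an idea used for polynomial functions over finite fields in \cite{BogdanovViola,KL}. The applications and the converse are in the last section.

\section{The $p$-weight on a polynomial ring}

Let $k$ be an algebraically closed field of characteristic $p>0$. Let $n\in\mathbb{N}$, and give $S\coloneqq k[X_{1},\ldots,X_{n}]$ its standard grading. A \textbf{form} is a homogeneous element of $S$. The integer $1$ counts as a power of $p$, and $\val_{p}$ is the $p$-adic valuation.

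We put $\wt(0)\coloneqq-\infty$. Since $\dig_{p}(a+b)\leqslant\dig_{p}(a)+\dig_{p}(b)$ and $\dig_{p}(pa)=\dig_{p}(a)$, for all $f,g\in S$ we have:
\begin{gather*}
\wt(f+g)\leqslant\max\{\wt(f),\wt(g)\}\text{,}\\
\wt(fg)\leqslant\wt(f)+\wt(g)\text{,}\\
\wt(f^{p})=\wt(f)\text{.}
\end{gather*}

Expanding the exponents in base $p$, we see that a form of degree $d$ has $p$-weight at most $\sigma$ if and only if it is a linear combination of products
\begin{equation}\label{products}
\ell_{1}^{q_{1}}\cdots\ell_{t}^{q_{t}}\text{,}
\end{equation}
where $t\leqslant\sigma$, the $\ell_{i}$ are linear forms, and $q_{1}\geqslant\cdots\geqslant q_{t}$ are powers of $p$ with sum $d$.

\begin{lemm}\label{valuation}
Let $f$ be a form of degree $d>0$ which is not a $p$-th power. Then $\val_{p}(d)<\wt(f)$.
\end{lemm}

\begin{proof}
As $k$ is perfect, some variable occurs in some monomial of $f$ with an exponent prime to $p$. Dividing this monomial by that variable, we get a monomial of degree $d-1$ and of $p$-weight less than $\wt(f)$. Hence $\dig_{p}(d-1)<\wt(f)$. The last $\val_{p}(d)$ digits of $d-1$ are equal to $p-1$, so $\val_{p}(d)\leqslant\dig_{p}(d-1)$.
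\end{proof}

Let $v=(v_{1},\ldots,v_{m})$ be a family of vectors of $k^{n}$. For $f\in S$ and $\beta\in\mathbb{N}^{m}$, we define $f_{v,\beta}\in S$ by the following identity in $S[\Lambda_{1},\ldots,\Lambda_{m}]$:
\begin{equation}\label{translation}
f(X+\Lambda_{1}v_{1}+\cdots+\Lambda_{m}v_{m})=\sum_{\beta\in\mathbb{N}^{m}}f_{v,\beta}\,\Lambda^{\beta}\text{.}
\end{equation}

Thus $f_{v,0}=f$, and the coefficient of $\Lambda_{j}$ is the directional derivative $\partial_{v_{j}}f$.

\begin{lemm}\label{fewcoefficients}
Let $f$ be a form of $p$-weight at most $\sigma$. Then the $f_{v,\beta}$ are forms, at most $\sigma!\,(m+1)^{\sigma}$ of them are non-zero, and $\wt(f_{v,\beta})\leqslant\sigma-1$ whenever $\beta\neq0$.
\end{lemm}

\begin{proof}
Let $d$ be the degree of $f$. The left-hand side of \eqref{translation} is homogeneous in $(X,\Lambda)$, so the $f_{v,\beta}$ are forms. For a linear form $\ell$ and a power $q$ of $p$ we have:
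\begin{equation*}
\ell(X+\Lambda_{1}v_{1}+\cdots+\Lambda_{m}v_{m})^{q}=\ell(X)^{q}+\sum_{j=1}^{m}\ell(v_{j})^{q}\Lambda_{j}^{q}\text{.}
\end{equation*}

So in the translate of a product \eqref{products}, the coefficient of $\Lambda^{\beta}$ for $\beta\neq0$ is a combination of products with fewer factors. The exponents $\beta$ which occur belong to a set with at most $(m+1)^{\sigma}$ elements, which depends only on $(q_{1},\ldots,q_{t})$.

It remains to see that there are at most $\sigma!$ such sequences $(q_{1},\ldots,q_{t})$ with sum $d$. If $d=0$, there is only the empty one. Otherwise $d/\sigma\leqslant q_{1}\leqslant d$, which leaves at most $1+\log_{2}\sigma\leqslant\sigma$ choices for $q_{1}$, and we conclude by induction on $\sigma$.
\end{proof}

Let $g=(g_{1},\ldots,g_{s})$ be a family of elements of $S$. Its \textbf{critical locus} $\Sigma(g)\subset\mathbb{A}^{n}$ is the closed set where $dg_{1},\ldots,dg_{s}$ are linearly dependent. We denote its codimension by $\rho(g)$, with $\rho(g)\coloneqq+\infty$ if it is empty.

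We say that $g$ is \textbf{admissible} if the $g_{i}$ are forms of positive degree and $\rho(g)\geqslant s+2$. The empty family is admissible. The next two statements are standard, and close variants appear in \cite{AH}. We prove them in the form that we need.

\begin{prop}\label{admissible}
Let $g=(g_{1},\ldots,g_{s})$ be admissible, and put $B\coloneqq k[g]\subset S$.
\begin{enumerate}
\item The family $g$ is a regular sequence, $B$ is a polynomial ring in $s$ variables, and $S$ is faithfully flat over $B$.
\item For any prime ideal $\mathfrak{q}$ of $B$, the ideal $\mathfrak{q}S$ is prime. If a prime ideal $\mathfrak{p}$ of $S$ is minimal over a subset of $B$, then $\mathfrak{p}=(\mathfrak{p}\cap B)S$.
\item Any element of $S$ which is algebraic over $\Frac(B)$ belongs to $B$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $k'$ be an algebraically closed extension of $k$. For $c\in k'^{s}$, let $F_{c}\subset\mathbb{A}^{n}_{k'}$ be the scheme defined by the $g_{i}-c_{i}$. Each component of $F_{c}$ has codimension at most $s$, so it is not contained in $\Sigma(g)$. Outside of $\Sigma(g)$, the scheme $F_{c}$ is smooth of codimension $s$. Therefore $F_{c}$ is a complete intersection of codimension $s$ which is regular in codimension one, and so it is normal.

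The scheme $F_{0}$ is a non-empty cone. It is thus connected, hence integral, and $g$ is a regular sequence. It follows that the graded ring of $k'[X]/(g-c)$ for the filtration by the degree is the domain $k'[X]/(g)$. So every $F_{c}$ is integral, and in particular non-empty.

The morphism $g\colon\mathbb{A}^{n}\to\mathbb{A}^{s}$ is then surjective, with geometrically integral fibres of dimension $n-s$. It is flat by \cite[Theorem 23.1]{Matsumura}, which gives (1).

By flatness, $S/\mathfrak{q}S$ is a subring of the domain $S\otimes_{B}\Frac(B/\mathfrak{q})$. So $\mathfrak{q}S$ is prime. Applying this to $\mathfrak{q}=\mathfrak{p}\cap B$ and using the minimality of $\mathfrak{p}$, we get (2).

Since the generic fibre is geometrically integral, $\Frac(B)$ is algebraically closed in $\Frac(S)$. Faithful flatness gives $bS\cap B=bB$ for all $b\in B$, so $S\cap\Frac(B)=B$. This proves (3).
\end{proof}

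A \textbf{homogeneous combination} of a family of non-zero forms $(g_{1},\ldots,g_{s})$ is a sum $\sum c_{i}g_{i}$, where $c\in k^{s}\smallsetminus\{0\}$ and all the $g_{i}$ with $c_{i}\neq0$ have the same degree. The sum itself may be zero.

\begin{lemm}\label{combinations}
Let $g$ be a family of $s\geqslant1$ non-zero forms of positive degree. Let $\mu$ be the least value of $\rho(h)$, where $h$ runs through the homogeneous combinations of $g$. Then:
\begin{equation*}
\mu-s+1\leqslant\rho(g)\leqslant\mu\text{.}
\end{equation*}
\end{lemm}

\begin{proof}
The second inequality holds because $\Sigma(h)\subset\Sigma(g)$. For the first one, notice that $\Sigma(g)$ is the image of:
\begin{equation*}
\Big\{(x,[c])\in\mathbb{A}^{n}\times\mathbb{P}^{s-1}\ \Big|\ \sum_{i=1}^{s}c_{i}\,dg_{i}(x)=0\Big\}\text{.}
\end{equation*}

The fibre of this set over $[c]$ is $\Sigma(\sum c_{i}g_{i})$. Among the $g_{i}$ with $c_{i}\neq0$, keep those of greatest degree, and let $h$ be the resulting homogeneous combination. Each non-zero partial derivative of $h$ is the top degree part of the corresponding derivative of $\sum c_{i}g_{i}$. So the fibre has dimension at most $\dim\Sigma(h)\leqslant n-\mu$, and $\dim\Sigma(g)\leqslant n-\mu+s-1$.
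\end{proof}

We shall also need the Cartier isomorphism in degree one.

\begin{thrm}\label{cartier}
For any smooth $k$-algebra $A$, the rule $a\,db\mapsto a^{p}b^{p-1}db$ defines an additive bijection, functorial in $A$:
\begin{equation*}
C^{-1}\colon\Omega^{1}_{A/k}\to H^{1}\big(\Omega^{\bullet}_{A/k}\big)\text{.}
\end{equation*}
\end{thrm}

\begin{proof}
See \cite[Theorem 7.2]{Katz}, recalling that $k$ is perfect.
\end{proof}

\section{Small subalgebras}

We keep the notation of the previous section. We first show how to recover a form with a large critical locus from its differences. The idea is to translate the generic point of $\mathbb{A}^{n}$ until it lands in the critical locus.

\begin{prop}\label{recovery}
Let $g=(g_{1},\ldots,g_{s})$ be admissible. Let $f$ be a form of degree $d>0$ whose partial derivatives all belong to the ideal $(g_{1},\ldots,g_{s})$. Then there is a family $v$ of $s$ vectors with the following property.

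Let $b=(b_{1},\ldots,b_{t})$ be any admissible family such that $k[b]$ contains $(g_{i})_{v,\beta}$ for all $i$ and all $\beta$, and $f_{v,\beta}$ for all $\beta\neq0$. Then there exist $a\in k[b]$ and $u\in S$, with $a$ and $u^{p}$ either zero or homogeneous of degree $d$, such that:
\begin{equation*}
f=a+u^{p}\text{.}
\end{equation*}
\end{prop}

\begin{proof}
Let $W\subset\mathbb{A}^{n}$ be the scheme defined by $g$. By proposition \ref{admissible} it is integral of codimension $s$, so it has a closed point $y_{0}$ outside of $\Sigma(g)$. Let $v$ be a basis of a complement of the tangent space of $W$ at $y_{0}$. Then $\delta\coloneqq\det(\partial_{v_{j}}g_{i})$ does not vanish at $y_{0}$, and the morphism
\begin{equation*}
W\times\mathbb{A}^{s}\to\mathbb{A}^{n},\qquad(y,\lambda)\mapsto y-\sum_{j=1}^{s}\lambda_{j}v_{j}
\end{equation*}
is \'etale at $(y_{0},0)$. It makes the function field $L$ of $W\times\mathbb{A}^{s}$ a finite separable extension of $K\coloneqq\Frac(S)$. Denote by $y\in L^{n}$ and $\lambda\in L^{s}$ the coordinate functions, so that $y=X+\sum\lambda_{j}v_{j}$.

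Let $b$ be as in the statement, and put $B\coloneqq k[b]$ and $E\coloneqq\Frac(B)\subset K$. The $s$ polynomials $\sum_{\beta}(g_{i})_{v,\beta}\Lambda^{\beta}$ have their coefficients in $E$. Their values at $\lambda$ are the $g_{i}(y)=0$, and their Jacobian determinant at $\lambda$ is $\delta(y)\neq0$. Hence $E(\lambda)$ is finite and separable over $E$. In particular, $\Omega^{1}_{E(\lambda)/k}$ is spanned by $db_{1},\ldots,db_{t}$.

By \eqref{translation} we have:
\begin{equation*}
f(y)-f(X)=\sum_{\beta\neq0}f_{v,\beta}\,\lambda^{\beta}\in E(\lambda)\text{.}
\end{equation*}

The partial derivatives of $f$ vanish on $W$, so $d(f(y))=0$ in $\Omega^{1}_{L/k}$. Differentiating the above equality, we find $c_{1},\ldots,c_{t}\in E(\lambda)$ such that, in $\Omega^{1}_{L/k}=L\otimes_{K}\Omega^{1}_{K/k}$:
\begin{equation}\label{dfspan}
df=\sum_{j=1}^{t}c_{j}\,db_{j}\text{.}
\end{equation}

The $db_{j}$ are linearly independent at every point outside of $\Sigma(b)$. By Cramer's rule, the $c_{j}$ belong to $K$ and are regular at all these points. As $\rho(b)\geqslant2$, they belong to $S$. They are algebraic over $E$, so proposition \ref{admissible} shows that $c_{j}\in B$.

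The right-hand side of \eqref{dfspan} thus defines an element $\omega\in\Omega^{1}_{B/k}$. The map $\Omega^{\bullet}_{B/k}\to\Omega^{\bullet}_{S/k}$ is injective, because the $db_{j}$ are linearly independent over $K$. So $\omega$ is closed, and by theorem \ref{cartier} its class is $C^{-1}(\theta)$ for some $\theta\in\Omega^{1}_{B/k}$. This class vanishes in $H^{1}(\Omega^{\bullet}_{S/k})$ by \eqref{dfspan}. Applying theorem \ref{cartier} to $S$, we see that $\theta$ vanishes in $\Omega^{1}_{S/k}$, and therefore $\theta=0$.

We have shown that $df=da$ for some $a\in B$. Since $B$ is a graded subring of $S$, we may replace $a$ with its component of degree $d$. Then $d(f-a)=0$, so $f-a$ is a $p$-th power.
\end{proof}

To avoid keeping track of constants, we now work with sequences. Fix a non-principal ultrafilter on $\mathbb{N}$. A property of $\nu\in\mathbb{N}$ holds \textbf{almost always} if it holds on a member of the ultrafilter, and we identify sequences which are almost always equal. A sequence in $\mathbb{N}\cup\{+\infty\}$ is \textbf{bounded} if it is almost always equal to a fixed integer. Otherwise, it almost always exceeds any given integer.

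For each $\nu\in\mathbb{N}$, let $k_{\nu}$ be an algebraically closed field of characteristic $p_{\nu}>0$, and let $S_{\nu}$ be a polynomial ring in finitely many variables over $k_{\nu}$. All operations on sequences are performed termwise, and we omit the index $\nu$ from them. The characteristic, the number of variables and the degrees may vary with $\nu$. The number of members of a finite family of sequences does not.

A finite family $g$ of sequences of forms of positive degree is \textbf{free} if $\rho(g)$ is not bounded. A free family is almost always admissible.

Let $\sigma\in\mathbb{N}$. A sequence of subsets $A_{\nu}\subset S_{\nu}$ is \textbf{$\sigma$-small} if there is an $r\in\mathbb{N}$ with the following property: almost always, there are $r$ forms of $p_{\nu}$-weight at most $\sigma$ such that every element of $A_{\nu}$ is algebraic over the extension of $k_{\nu}$ they generate. We apply this term to finite families of sequences of elements as well. Finite unions of $\sigma$-small sequences are $\sigma$-small. So is any sequence which is almost always algebraic over the field generated by a $\sigma$-small one.

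We are going to prove the following assertion by induction on $\sigma$.
\begin{itemize}
\item[$(\mathrm{H}_{\sigma})$] For any $\sigma$-small sequence of subsets $A$, there is a free and $\sigma$-small family $g$ such that $A\subset k[g]$ almost always.
\end{itemize}

\begin{lemm}\label{smalltranslation}
Let $f$ be a $\sigma$-small sequence of elements. Let $m\in\mathbb{N}$, and let $v$ be a sequence of families of $m$ vectors. Then $\{f_{v,\beta}\mid\beta\in\mathbb{N}^{m}\}$ is $\sigma$-small.
\end{lemm}

\begin{proof}
Almost always, $f$ is algebraic over $k(h_{1},\ldots,h_{r})$, where $r$ is fixed and the $h_{i}$ are forms of $p$-weight at most $\sigma$. Let $E$ be the extension of $k$ generated by all the $(h_{i})_{v,\beta}$. By lemma \ref{fewcoefficients}, it is generated by at most $r\,\sigma!\,(m+1)^{\sigma}$ forms of $p$-weight at most $\sigma$.

For any $\lambda\in k^{m}$, the translation by $\sum\lambda_{j}v_{j}$ is an automorphism of $S$ which sends each $h_{i}$ into $E$. So $f(X+\sum\lambda_{j}v_{j})$ is algebraic over $E$. As $k$ is infinite, each $f_{v,\beta}$ is a linear combination of such translates.
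\end{proof}

For $\sigma\geqslant1$, let $\mathcal{P}_{\sigma}$ be the set of $\sigma$-small sequences of forms $f$ such that, for any $m\in\mathbb{N}$ and any sequence $v$ of families of $m$ vectors, $\{f_{v,\beta}\mid\beta\neq0\}$ is $(\sigma-1)$-small.

\begin{lemm}\label{classP}
The set $\mathcal{P}_{\sigma}$ contains the sequences of forms of $p$-weight at most $\sigma$, and the $(\sigma-1)$-small sequences of forms. It is stable under finite linear combinations of sequences having the same degrees. If $u^{p}\in\mathcal{P}_{\sigma}$, then $u\in\mathcal{P}_{\sigma}$.
\end{lemm}

\begin{proof}
The first assertion follows from lemmas \ref{fewcoefficients} and \ref{smalltranslation}. The second one holds because $f\mapsto f_{v,\beta}$ is linear, and the last one because $(u^{p})_{v,p\beta}=(u_{v,\beta})^{p}$.
\end{proof}

\begin{lemm}\label{reduction}
Let $\sigma\geqslant1$ and assume $(\mathrm{H}_{\sigma-1})$. Let $f\in\mathcal{P}_{\sigma}$ be a sequence of forms of positive degree such that $\rho(f)$ is bounded. Then $f=a+u^{p}$, where $a$ is $(\sigma-1)$-small, $u\in\mathcal{P}_{\sigma}$, and each of $a$ and $u^{p}$ is zero or homogeneous of the same degree as $f$.
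\end{lemm}

\begin{proof}
Let $h\in\mathbb{N}$ be such that $\rho(f)=h$ almost always. The directional derivatives of $f$ form a vector space, which generates a proper homogeneous ideal $J$ of height $h$. As $k$ is infinite, we can choose $h$ of them which generate an ideal of height $h$. They form a $(\sigma-1)$-small family, because $f\in\mathcal{P}_{\sigma}$. By $(\mathrm{H}_{\sigma-1})$, they almost always belong to $k[g]$ for some free and $(\sigma-1)$-small family $g=(g_{1},\ldots,g_{s})$.

Let $\mathfrak{p}$ be a prime ideal of height $h$ containing $J$. It is minimal over the chosen derivatives. So it is homogeneous, and by proposition \ref{admissible} it is generated by the proper homogeneous ideal $\mathfrak{p}\cap k[g]$ of $k[g]$. Therefore, almost always:
\begin{equation*}
J\subset\mathfrak{p}\subset(g_{1},\ldots,g_{s})\text{.}
\end{equation*}

Proposition \ref{recovery} now provides a sequence $v$ of families of $s$ vectors. The set of all $(g_{i})_{v,\beta}$ is $(\sigma-1)$-small by lemma \ref{smalltranslation}. So is the set of all $f_{v,\beta}$ with $\beta\neq0$, since $f\in\mathcal{P}_{\sigma}$. Using $(\mathrm{H}_{\sigma-1})$ again, we find a free and $(\sigma-1)$-small family $b$ such that $k[b]$ almost always contains both sets.

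By proposition \ref{recovery} we get $f=a+u^{p}$ with $a\in k[b]$, so $a$ is $(\sigma-1)$-small. Finally $u^{p}=f-a$, and lemma \ref{classP} gives $u\in\mathcal{P}_{\sigma}$.
\end{proof}

This lemma may have to be applied again to $u$. The process stops because lemma \ref{valuation} bounds the $p$-adic valuations of the degrees, even though the degrees themselves are not bounded.

\begin{prop}\label{induction}
The assertion $(\mathrm{H}_{\sigma})$ holds for every $\sigma\in\mathbb{N}$.
\end{prop}

\begin{proof}
A $0$-small sequence consists of constants, so $(\mathrm{H}_{0})$ holds with the empty family. Let $\sigma\geqslant1$, assume $(\mathrm{H}_{\sigma-1})$, and let $A$ be $\sigma$-small.

Consider the finite families $u=(u_{1},\ldots,u_{t})$ of elements of $\mathcal{P}_{\sigma}$ satisfying the following conditions.
\begin{enumerate}
\item Each $u_{i}$ is non-zero of positive degree, and $\val_{p}(\deg u_{i})$ is bounded.
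\item There is a $(\sigma-1)$-small sequence of subsets $A'$ such that $A$ is almost always algebraic over $k(u,A')$.
\end{enumerate}

Such a family exists. Indeed, $A$ is algebraic over the field generated by finitely many sequences of forms of $p$-weight at most $\sigma$. We discard the constant ones. For each $\nu$, we extract $p$-th roots of the others as many times as possible, which does not change their $p$-weights. Lemmas \ref{valuation} and \ref{classP} show that the resulting family is suitable, with $A'$ empty.

Choose $u$ so as to minimize the following integer:
\begin{equation}\label{measure}
\sum_{i=1}^{t}\left(1+\val_{p}(\deg u_{i})\right)\text{.}
\end{equation}

By $(\mathrm{H}_{\sigma-1})$, we can take for $A'$ a free and $(\sigma-1)$-small family $g$. We claim that the family $(u,g)$ is free.

Suppose that it is not. By lemma \ref{combinations}, there is a sequence $f$ of homogeneous combinations of $(u,g)$ such that $\rho(f)$ is bounded. The set of members having a non-zero coefficient in $f$ is almost always the same. It contains one of the $u_{i}$, say $u_{1}$, for otherwise $\rho(g)\leqslant\rho(f)$ would be bounded.

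We have $f\in\mathcal{P}_{\sigma}$ by lemma \ref{classP}. So lemma \ref{reduction} gives $f=a+u'^{p}$, where $a$ is $(\sigma-1)$-small and $u'\in\mathcal{P}_{\sigma}$; if $f=0$ we take $a=u'=0$. Almost always, we then have:
\begin{equation*}
u_{1}\in k[u',u_{2},\ldots,u_{t},g,a]\text{.}
\end{equation*}

Add $a$ to $A'$. If $u'=0$, remove $u_{1}$ from the family. Otherwise, replace $u_{1}$ with $u'$, whose degree is $(\deg u_{1})/p$. In both cases the two conditions still hold and \eqref{measure} decreases. This contradiction proves the claim.

The family $(u,g)$ is $\sigma$-small and almost always admissible. By proposition \ref{admissible}, we get $A\subset k[u,g]$ almost always.
\end{proof}

\begin{thrm}\label{smallsubalgebra}
For any $r,\sigma\in\mathbb{N}$ and any function $\varphi\colon\mathbb{N}\to\mathbb{N}$, there is an integer $N(r,\sigma,\varphi)$ with the following property.

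Let $k$ be an algebraically closed field of any characteristic $p>0$, let $n\in\mathbb{N}$, and let $f_{1},\ldots,f_{r}\in k[X_{1},\ldots,X_{n}]$ be forms of $p$-weight at most $\sigma$. Then there is a regular sequence $g=(g_{1},\ldots,g_{s})$ of forms of positive degree such that:
\begin{equation*}
f_{1},\ldots,f_{r}\in k[g],\qquad s\leqslant N(r,\sigma,\varphi),\qquad\rho(g)\geqslant s+2+\varphi(s)\text{.}
\end{equation*}
\end{thrm}

\begin{proof}
Suppose that no integer has this property. For each $\nu\in\mathbb{N}$, choose a field, a polynomial ring and $r$ forms showing that $\nu$ does not. These forms make up a $\sigma$-small family. By proposition \ref{induction}, they almost always belong to $k[g]$, where $g$ is a free family with a fixed number $s$ of members.

Almost always we have $\nu\geqslant s$ and $\rho(g)\geqslant s+2+\varphi(s)$, and $g$ is then a regular sequence by proposition \ref{admissible}. This contradicts our choice.
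\end{proof}

From now on we write $N(r,\sigma)\coloneqq N(r,\sigma,0)$.

\section{Projective dimension}

We first turn theorem \ref{smallsubalgebra} into a bound on the projective dimension.

\begin{prop}\label{upperbound}
Let $S$ be a polynomial ring in finitely many variables over any field $k$ of characteristic $p>0$. Let $f_{1},\ldots,f_{r}\in S$ be forms of $p$-weight at most $\sigma$. Then any $S$-module presented by a finite matrix with entries in $k[f_{1},\ldots,f_{r}]$ has projective dimension at most $N(r,\sigma)$. In particular:
\begin{equation*}
\pd_{S}\left(S/(f_{1},\ldots,f_{r})\right)\leqslant N(r,\sigma)\text{.}
\end{equation*}
\end{prop}

\begin{proof}
Extending $k$ changes neither the $p$-weights nor the projective dimension, so we may assume that $k$ is algebraically closed. Let $g$ be given by theorem \ref{smallsubalgebra}. The matrix presents a module over the polynomial ring $k[g]$, of projective dimension at most $s\leqslant N(r,\sigma)$. We conclude by tensoring a resolution with the flat $k[g]$-algebra $S$.
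\end{proof}

The standard grading is essential here, although the classical bound extends to arbitrary polynomials by homogenization. We see this by adapting an example of McCullough \cite{McCullough}. Let $m\in\mathbb{N}$, put $q\coloneqq p^{m+1}$, and consider in $S\coloneqq k[X,Y,Z_{0},\ldots,Z_{m}]$:
\begin{equation*}
f\coloneqq\sum_{i=0}^{m}X^{p^{i}}Y^{p^{m-i}}Z_{i},\qquad I\coloneqq(X^{q},Y^{q},f)\text{.}
\end{equation*}

The three generators have $p$-weight at most $3$, and they are homogeneous for suitable positive degrees of the $Z_{i}$. The monomial $e\coloneqq X^{q-1}Y^{q-1}$ is not in $I$, as one sees by setting all the $Z_{i}$ to zero. On the other hand:
\begin{equation*}
X^{q-1-p^{i}}Y^{q-1-p^{m-i}}f\equiv eZ_{i}\pmod{(X^{q},Y^{q})}\text{.}
\end{equation*}

So every variable annihilates $e$ in $S/I$, and $\pd_{S}(S/I)=m+3$. The step which fails for such polynomials is the count in lemma \ref{fewcoefficients}.

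We now come to Hartshorne's conjecture. The passage from a small subalgebra to a complete intersection follows \cite{ESSHartshorne}.

\begin{thrm}
Let $c,\sigma\in\mathbb{N}$ and let $n\geqslant N(c,\sigma)$. Let $k$ be an algebraically closed field of characteristic $p>0$. Let $V\subset\mathbb{P}^{n}_{k}$ be an integral closed subscheme of codimension $c$, which is an irreducible component of the zero locus of a set of forms of $p$-weight at most $\sigma$. If $V$ is a local complete intersection, for instance if it is smooth, then its homogeneous ideal is generated by $c$ forms.
\end{thrm}

\begin{proof}
Let $\mathfrak{p}\subset S\coloneqq k[X_{0},\ldots,X_{n}]$ be the ideal of $V$, and let $\mathcal{F}$ be the given set of forms. We construct prime ideals $\mathfrak{p}_{i}\subset\mathfrak{p}$ of height $i$ for $i\in\llbracket0,c\rrbracket$, starting from $\mathfrak{p}_{0}\coloneqq0$. For $i<c$, there is an $f_{i+1}\in\mathcal{F}\smallsetminus\mathfrak{p}_{i}$, because $\mathfrak{p}$ is minimal over $\mathcal{F}$. We choose $\mathfrak{p}_{i+1}\subset\mathfrak{p}$ minimal over $\mathfrak{p}_{i}+(f_{i+1})$. In the end we get $\mathfrak{p}_{c}=\mathfrak{p}$.

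Apply theorem \ref{smallsubalgebra} to $f_{1},\ldots,f_{c}$. Put $B\coloneqq k[g]$, and let $\mathfrak{m}$ be the ideal of $B$ generated by $g$. By proposition \ref{admissible} and induction on $i$, each $\mathfrak{p}_{i}$ is generated by elements of $B$. So $\mathfrak{p}=\mathfrak{q}S$, where $\mathfrak{q}\coloneqq\mathfrak{p}\cap B$ is homogeneous and contained in $\mathfrak{m}$.

The ideal $\mathfrak{P}\coloneqq\mathfrak{m}S$ is a homogeneous prime ideal of height $s\leqslant n$ containing $\mathfrak{p}$. It is thus a point of $V$, and by hypothesis $\mathfrak{p}S_{\mathfrak{P}}$ is generated by $c$ elements. Let $\kappa$ be the residue field of $S_{\mathfrak{P}}$. By flatness:
\begin{equation*}
\mathfrak{p}S_{\mathfrak{P}}/\mathfrak{P}\mathfrak{p}S_{\mathfrak{P}}\cong(\mathfrak{q}/\mathfrak{m}\mathfrak{q})\otimes_{k}\kappa\text{.}
\end{equation*}

Therefore $\dim_{k}(\mathfrak{q}/\mathfrak{m}\mathfrak{q})\leqslant c$. By the graded Nakayama lemma $\mathfrak{q}$ is generated by $c$ forms, and so is $\mathfrak{p}$.
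\end{proof}

It remains to show that a bound on the $p$-weight is necessary. Let $k$ be an algebraically closed field of characteristic $p>0$. A \textbf{class of forms} $M$ of degree $d$ over $k$ consists of a vector space $M_{n}$ of forms of degree $d$ in $k[X_{1},\ldots,X_{n}]$ for each $n\in\mathbb{N}$, such that any substitution of linear forms in $n'$ variables maps $M_{n}$ into $M_{n'}$.

We denote by $\wt(M)$ the greatest $p$-weight of its elements. For $r\in\mathbb{N}$ we put:
\begin{equation*}
\pd(M,r)\coloneqq\sup\left\{\pd\left(k[X_{1},\ldots,X_{n}]/(f_{1},\ldots,f_{r})\right)\mid n\in\mathbb{N},\ f_{1},\ldots,f_{r}\in M_{n}\right\}\text{.}
\end{equation*}

The next lemma lets us place the ideals of Burch \cite{Burch} and Kohn \cite{Kohn} in any class of large $p$-weight.

\begin{lemm}\label{polarization}
Let $M$ be a non-zero class of forms and put $\sigma\coloneqq\wt(M)$. There are powers $q_{1},\ldots,q_{\sigma}$ of $p$ such that $M$ contains $\ell_{1}^{q_{1}}\cdots\ell_{\sigma}^{q_{\sigma}}$ for all linear forms $\ell_{1},\ldots,\ell_{\sigma}$.
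\end{lemm}

\begin{proof}
Each $M_{n}$ is stable under diagonal substitutions, so it is spanned by monomials. Let $X_{1}^{a_{1}}\cdots X_{n}^{a_{n}}$ be one of them of $p$-weight $\sigma$. Write each $a_{i}$ as a sum $\sum_{l\in L_{i}}q_{l}$ of $\dig_{p}(a_{i})$ powers of $p$, where $\llbracket1,\sigma\rrbracket$ is the disjoint union of the $L_{i}$.

Substitute $\sum_{l\in L_{i}}Y_{l}$ for $X_{i}$. The coefficient of $Y_{1}^{q_{1}}\cdots Y_{\sigma}^{q_{\sigma}}$ in the result is the product of the integers $a_{i}!/\prod_{l\in L_{i}}q_{l}!$. By Legendre's formula, their $p$-adic valuations are $(\#L_{i}-\dig_{p}(a_{i}))/(p-1)=0$. So this monomial belongs to $M_{\sigma}$, and we can substitute $\ell_{l}$ for $Y_{l}$.
\end{proof}

\begin{prop}\label{lowerbound}
Let $M$ be a class of forms with $\wt(M)\geqslant2m$, where $m\geqslant2$. Then $\pd(M,3)\geqslant m+2$.
\end{prop}

\begin{proof}
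In $R\coloneqq k[x_{1},\ldots,x_{m},y_{1},\ldots,y_{m}]$, consider:
\begin{equation*}
f_{1}\coloneqq\prod_{i=1}^{m}x_{i},\qquad f_{2}\coloneqq\prod_{i=1}^{m}y_{i},\qquad f_{3}\coloneqq\sum_{i=1}^{m}\prod_{j\neq i}x_{j}y_{j}\text{.}
\end{equation*}

The ideal $(f_{1},f_{2})$ is the intersection of the prime ideals $(x_{i},y_{j})$, and $f_{3}\in(x_{i},y_{j})$ if and only if $i\neq j$. So $(f_{1},f_{2}):f_{3}$ is the ideal $\mathfrak{a}\coloneqq\bigcap_{i}(x_{i},y_{i})$. This is the tensor product over $k$ of the $m$ ideals $(x_{i},y_{i})\subset k[x_{i},y_{i}]$, hence $\pd_{R}(R/\mathfrak{a})=m+1$. We have an exact sequence:
\begin{equation*}
0\to R/\mathfrak{a}\to R/(f_{1},f_{2})\to R/(f_{1},f_{2},f_{3})\to0\text{.}
\end{equation*}

The middle term has projective dimension $2<m+1$, so the last one has projective dimension $m+2$.

Let $q_{1},\ldots,q_{\sigma}$ be given by lemma \ref{polarization}, and let $d$ be their sum. Put $S\coloneqq k[X_{1},\ldots,X_{m},Y_{1},\ldots,Y_{m},Z]$. We embed $R$ in $S[Z^{-1}]$ by:
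\begin{equation*}
x_{i}\mapsto(X_{i}/Z)^{q_{i}},\qquad y_{i}\mapsto(Y_{i}/Z)^{q_{m+i}}\text{.}
\end{equation*}

The monomials of the $f_{j}$ are squarefree. So each $F_{j}\coloneqq Z^{d}f_{j}$ is a sum of products $\ell_{1}^{q_{1}}\cdots\ell_{\sigma}^{q_{\sigma}}$, in which every $\ell_{l}$ is a variable of $S$. Thus $F_{j}\in M_{2m+1}$. Since $S[Z^{-1}]$ is free over $R$, the localization of $S/(F_{1},F_{2},F_{3})$ at $Z$ has projective dimension $m+2$. Localization does not increase the projective dimension, which gives the result.
\end{proof}

We can now state our main theorem.

\begin{thrm}
For any $r\geqslant3$ and any class of forms $M$ with $\sigma\coloneqq\wt(M)\geqslant4$, we have:
\begin{equation*}
\left\lfloor\frac{\sigma}{2}\right\rfloor+2\leqslant\pd(M,r)\leqslant N(r,\sigma)\text{.}
\end{equation*}

Moreover, for any collection $\mathcal{M}$ of classes of forms, of arbitrary degrees and in arbitrary positive characteristics, the following are equivalent.
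\begin{enumerate}
\item For every $r\in\mathbb{N}$, the numbers $\pd(M,r)$ for $M\in\mathcal{M}$ are bounded above.
\item The numbers $\pd(M,3)$ for $M\in\mathcal{M}$ are bounded above.
\item The numbers $\wt(M)$ for $M\in\mathcal{M}$ are bounded above.
\end{enumerate}
\end{thrm}

\begin{proof}
Proposition \ref{upperbound} gives the upper bound, and shows that (3) implies (1). Clearly (1) implies (2). As $\pd(M,r)$ is non-decreasing in $r$, proposition \ref{lowerbound} gives the lower bound, and shows that (2) implies (3).
\end{proof}

For example, the sums of $d$-th powers of linear forms make up a class of $p$-weight $\dig_{p}(d)$. These classes therefore satisfy Stillman's bound uniformly over a set of degrees exactly when the digit sums of those degrees are bounded.

\end{document}
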